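\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\val}{\mathrm{val}}
\newcommand{\pay}{\mathrm{pay}}
\newcommand{\PC}{\textsc{Pure-Circuit}}

\title{One Good per Bidder: A Short Proof of PPAD-hardness\\
for ROI-Constrained Auto-bidding Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When ROI-constrained auto-bidders meet in second price auctions, each of them
sets prices that the others pay. Li and Tang showed that this makes an
equilibrium PPAD-hard to compute, even up to some small constant error. Their
reduction builds gates from reserve prices and then simulates each reserve price
with additional bidders. We give a shorter proof that needs neither step. The
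market is a directed graph with one bidder and one good at each node, and the
analysis consists of two brief lemmas. The idea is to let a bidder with a
surplus buy into its successor's good, which holds down the successor's
multiplier. The proof covers every multiplier cap above one and gives explicit
error constants, which tend to one as the cap grows.
\end{abstract}

\section{Introduction}

Advertisers commonly leave their bidding to an algorithm run by the platform.
Under a Return-on-Investment (ROI) constraint, this auto-bidder multiplies all
of the advertiser's values by one number, and raises that number until spend
catches up with acquired value. An \emph{auto-bidding equilibrium} is a state in
which all auto-bidders have done so at once.

Li and Tang \cite{LT} introduced this solution concept for simultaneous second
price auctions. Their central result, Theorem~2 of that paper, says that
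computing an $(\eta,\delta)$-approximate equilibrium is PPAD-hard for some
constants $\eta,\delta>0$. The purpose of this paper is to prove that theorem
more simply. We do not revisit their other results.

\subsection{Hardness of Pacing and Related Works}

Chen, Kroer and Kumar \cite{CKK} proved PPAD-hardness for budget-constrained
bidders. Storing a variable in a multiplier and passing it on as another
bidder's price goes back to their work. For ROI constraints, Li and Tang
\cite{LT} reduce from threshold games \cite{PP}. Each vertex receives a bidder
and five goods with reserve prices, and each reserve price is replaced by two
auxiliary bidders and two auxiliary goods. The replacement is only approximate,
so a perturbation argument carries three pairs of error parameters through the
proof.

Chen and Li \cite{CL} obtained constant inapproximability for budgets by
reducing from the \PC{} problem of Deligkas, Fearnley, Hollender and
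Melissourgos \cite{DFHM}. We follow their choice of source problem. We also
borrow their plan for the PURIFY gate: two inverters with different thresholds,
each followed by a NOT gate. Liu \cite{Liu} extended the hardness for budgets to
every error below one. Table~\ref{tab:compare} compares these constructions.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
Reduction & Constraint & Auxiliary bidders per node & Goods per node\\
\midrule
Li and Tang \cite{LT} & ROI & up to 10 & up to 15\\
Chen and Li \cite{CL} & budget & 1 & up to 3\\
Liu \cite{Liu}, error $\gamma$ & budget & 0 & $\Theta((1-\gamma)^{-2})$\\
This paper & ROI & 0 & 1\\
\bottomrule
\end{tabular}
\caption{Constant-error reductions for second price auctions. In the last three
rows, nodes are counted after each PURIFY gate has been expanded into
inverters.}
\label{tab:compare}
\end{table}

Hansen, Li and Nie \cite{HLN} prove hardness for every error below one,
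including under ROI constraints, in a different market: a single generalized
second price auction. In the present market, Huang, Liu and Yan \cite{HLY} show
that \emph{exact} equilibria are FIXP-complete for every fixed cap above one;
see also Shimizu \cite{Shi}. The gates of \cite{HLY} use an auxiliary bidder
that spends its surplus on a tied good.

\subsection{Letting the Price-setter Win}

The gates of \cite{LT} and \cite{CL} are arranged so that an input bidder sets
the price of a good and never wins it. The output bidder then needs further
goods, at controlled prices, to stop its multiplier at the levels that encode
$0$ and $1$. Liu \cite{Liu} allows the input bidder to win, and bounds the
resulting payment as an error term.

In our reduction that purchase is what operates the gate. A bidder whose own
good is cheap has a surplus and must spend it. The only place to do so is the
good of the next bidder, and a bidder that gives up part of its own good cannot
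be bidding much. The same effect appears in the two-bidder example behind Li and
Tang's reserve price gadget, where a fixed surplus pins down a fixed price. If
the surplus depends on an input, that example is already an inverter, and the
rest of the gate can be dropped.

\subsection{Contributions}

\begin{itemize}
\item We prove the theorem of Li and Tang by a single reduction, analyzed
directly at approximate equilibria. The only outside ingredient is the hardness
of \PC, a statement about three-valued circuits that involves no auctions. It
takes the place of the hardness of threshold games in their proof.
\item The constants are explicit. For example, $\eta=\delta=1/10$ is hard for
every cap $A\ge4$, and any $\eta,\delta<1$ are hard if the cap is large enough
or absent.
\item Each bidder values at most three goods, compared with eight in \cite{LT}.
As there, each good is valued by at most three bidders.
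\end{itemize}

\section{Markets and Equilibria}

We use the model of \cite{LT}. There are finitely many bidders and divisible
goods. Bidder $i$ has value $v_{i,j}\ge0$ for good $j$, and every good has
positive value to someone. Given a cap $A\in(1,\infty]$, bidder $i$ picks a real
multiplier $1\le\alpha_i\le A$ and bids $b_{i,j}=\alpha_iv_{i,j}$. The price
$p_j$ is the second highest bid on good $j$, with equal bids counted separately.
If $x_{i,j}\in[0,1]$ is the share of good $j$ given to bidder $i$, write
\[
\val_i=\sum_j x_{i,j}v_{i,j},\qquad \pay_i=\sum_j x_{i,j}p_j .
\]

\begin{definition}
The pair $(\alpha,x)$ is an \textbf{$(\eta,\delta)$-approximate auto-bidding
equilibrium} if, for all $i$ and $j$:
\begin{itemize}
\item near-highest bids win: $x_{i,j}>0$ implies
$b_{i,j}\ge(1-\eta)\max_k b_{k,j}$;
\item full allocation: $\sum_k x_{k,j}=1$;
\item ROI-feasibility: $\pay_i\le(1+\delta)\val_i$;
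\item maximal pacing: $\alpha_i<A$ implies $\pay_i\ge(1-\delta)\val_i$.
\end{itemize}
\end{definition}

\section{Complexity of Finding an Approximate Equilibrium}

\begin{theorem}\label{thm:main}
Fix a cap $A>1$, rational or infinite, and constants
$0<\eta,\delta<1-A^{-1/12}$, where the upper bound is $1$ if $A=\infty$.
Computing an $(\eta,\delta)$-approximate auto-bidding equilibrium is PPAD-hard,
even if each bidder values at most three goods and each good is valued by at
most three bidders.
\end{theorem}

Appendix~\ref{app:proof} contains the complete proof, and Table~\ref{tab:market}
shows all the valuations it uses. The constant $q>1$ absorbs the errors, and $c$
and $\epsilon$ are small positive constants.

\begin{table}[ht]
\centering
\begin{tabular}[t]{lc}
\toprule
good & $u$\\
\midrule
input $w_1$ & $c$\\
input $w_2$ & $c$\\
output $u$ & $1$\\
\bottomrule
\end{tabular}
\qquad\qquad
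\begin{tabular}[t]{lcccc}
\toprule
good & $h$ & $\ell$ & $y$ & $z$\\
\midrule
input $w$ & $c$ & $q^3c\epsilon$ & & \\
inverter $h$ & $1$ & & $c$ & \\
inverter $\ell$ & & $\epsilon$ & & $c$\\
output $y$ & & & $1$ & \\
output $z$ & & & & $1$\\
\bottomrule
\end{tabular}
\caption{A NOR gate (left) and a PURIFY gate (right). Blank entries are zero. A
NOT gate is a NOR gate with one input.}
\label{tab:market}
\end{table}

Low multipliers stand for $0$ and high ones for $1$. Informally, the gates work
as follows.
\begin{itemize}
\item If all inputs of $u$ bid little, $u$ gets its own good cheaply. Maximal
pacing pushes its multiplier up until it buys into the next good.
\item If an input buys into good $u$, the price is nearly $u$'s own bid or more.
Prices are bounded, so $u$'s multiplier is low.
\item A PURIFY gate must copy a pure input, and must produce at least one pure
output on any input. Its input $w$ bids on two goods. Good $\ell$ is too small
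to absorb $w$'s surplus, but relative to its size $w$ bids $q^3$ times more on
it than on good $h$. So $w$ buys into $\ell$ before $h$ stops being cheap, and
at least one of the two inverters is always decided.
\end{itemize}

\section{Conclusion}

Approximate auto-bidding equilibria are hard to compute already in markets with
one good per bidder and four distinct positive values. Two features of the model
account for this: an auto-bidder must spend its surplus, and a bidder that does
not win a whole good cannot be bidding far above its price.

\appendix

\section{Proof of Theorem \ref{thm:main} (PPAD-hardness of Approximate
Equilibria)}
\label{app:proof}

An instance of \PC{} is a set of nodes and a set of gates. Every node is the
output of exactly one gate, and the nodes of any one gate are distinct. A
solution assigns $0$, $1$ or $\bot$ to every node, subject to the rules below.
The values $0$ and $1$ are called \emph{pure}.
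\begin{itemize}
\item NOT (one input) and NOR (two inputs): the output is $1$ if all inputs are
$0$, and it is $0$ if some input is $1$.
\item PURIFY (one input, two outputs): at least one output is pure, and if the
input is pure then both outputs equal it.
\end{itemize}
Finding a solution is PPAD-complete, even when every node is the input of
exactly one gate \cite[Corollary~2.3]{DFHM}. We start from such an instance.

\paragraph{Constants.}
By the assumption on $\eta$ and $\delta$, we can choose rationals $q>1$ and then
$\epsilon\in(0,1)$ with
\[
q^{12}\le A,\qquad 1/q<1-\eta,\qquad 1/q+q^5\epsilon<1-\delta .
\]
Then $1+\delta\le1/(1-\delta)<q$. Put $c=q^2/A$ if $A$ is finite, and
$c=\epsilon/(18q^5)$ if $A=\infty$. In both cases $c\le q^{-5}$ and $cA\ge q^2$.

\paragraph{The market.}
Draw an edge from each input of a NOT or NOR gate to its output. For a PURIFY
gate with input $w$ and outputs $y,z$, add two new nodes $h,\ell$ and the paths
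$w\to h\to y$ and $w\to\ell\to z$, and call $\ell$ \emph{small}. The
\emph{inputs} of a node are its one or two in-neighbors. Every node $u$ has
exactly one out-neighbor that is not small, which we denote by $f(u)$. Let
$s_u=\epsilon$ if $u$ is small, and $s_u=1$ otherwise.

Create a bidder $u$ and a good $u$ for every node $u$. The nonzero values are
\[
v_{u,u}=s_u,\qquad v_{u,f(u)}=c,\qquad
v_{w,\ell}=q^3c\epsilon\quad\text{for each small $\ell$ with input $w$}.
\]
The market has linear size and the claimed sparsity, and
\begin{equation}\label{eq:off}
v_{w,u}\le q^3c\,s_u\le s_u/q^2\qquad\text{whenever }w\ne u .
\end{equation}

\paragraph{Reading an equilibrium.}
Fix an $(\eta,\delta)$-approximate equilibrium $(\alpha,x)$. Let
$\beta_u=c\alpha_u$, the bid of $u$ on good $f(u)$. Call $u$
\[
\text{\emph{low} if }\beta_u\le q^{-4},\qquad\qquad
\text{\emph{high} if }\beta_u>1/q\text{ and $f(u)$ is low.}
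\]
No node is both. We use three immediate consequences of the auction rules.
\begin{itemize}
\item[(a)] If $x_{i,u}>0$, then $b_{i,u}>s_u/q$, because bidder $u$ bids at
least $s_u$ on good $u$. In particular, nobody wins part of a good it does not
value.
\item[(b)] If $x_{i,u}<1$ and $b_{i,u}>0$, then $p_u>b_{i,u}/q$. Indeed, another
bidder wins a share, so two bids are at least $(1-\eta)b_{i,u}$.
\item[(c)] The price $p_u$ is at most the largest bid of an input of $u$ on good
$u$, because one of the top two bids is not bidder $u$'s.
\end{itemize}

\begin{lemma}\label{lem:low}
Let $w$ be an input of $u$. If $x_{w,u}>0$ or $b_{w,u}\ge q^2s_u$, then $u$ is
low.
\end{lemma}

\begin{proof}
Suppose that $x_{u,u}=1$. Then $x_{w,u}=0$, so $b_{w,u}\ge q^2s_u$, and (b)
gives $p_u>qv_{u,u}$. If $u$ wins part of any other good $j$, then $x_{j,j}<1$,
so (b) and \eqref{eq:off} give $p_j>s_j/q\ge qv_{u,j}$. Thus $\pay_u>q\,\val_u$,
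contradicting ROI-feasibility.

Hence $x_{u,u}<1$, and (b) gives $\beta_u<cq\,p_u/s_u$. It remains to bound the
price.
\begin{itemize}
\item If $A$ is finite, (c) and \eqref{eq:off} give $p_u\le Aq^3c\,s_u=q^5s_u$.
So $\beta_u<cq^6=q^8/A\le q^{-4}$.
\item If $A=\infty$, note that each bidder acquires value at most $3$, and so
pays at most $6$. Good $u$ is fully sold to at most three bidders, so
$p_u\le18$ and $\beta_u<18cq/\epsilon=q^{-4}$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:high}
If every input of $u$ bids at most $s_u/q$ on good $u$, then $u$ is high.
\end{lemma}

\begin{proof}
If $x_{u,f(u)}>0$ or $\beta_u\ge q^2$, then $f(u)$ is low by
Lemma~\ref{lem:low}, and $\beta_u>1/q$ (by (a) in the first case). So $u$ is
high.

Suppose that neither holds. Then $\alpha_u<q^2/c\le A$. By (a) and (c), bidder
$u$ wins all of good $u$, at a price of at most $s_u/q$. The only other good it
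can pay for is that of a small out-neighbor $\ell$. If there is one, then
$s_u=1$, and (c) gives $p_\ell\le q^3\epsilon\beta_u<q^5\epsilon$. In either
case
\[
\pay_u\le(1/q+q^5\epsilon)\,s_u<(1-\delta)\,s_u\le(1-\delta)\,\val_u ,
\]
contradicting maximal pacing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assign $0$ to low nodes, $1$ to high nodes and $\bot$ to the rest. This takes
polynomial time. We check the gates.

Let $u$ be a node that is not small. Each input $w$ of $u$ has $f(w)=u$ and bids
$\beta_w$ on good $u$. If all inputs are low, then $u$ is high by
Lemma~\ref{lem:high}. If some input is high, then $u$ is low by definition. So
all NOT and NOR gates are satisfied. The same argument shows that in a PURIFY
gate the edges $w\to h$, $h\to y$ and $\ell\to z$ act as NOT gates.

In a PURIFY gate, $w$ bids $\beta_w$ on good $h$ and $q^3\epsilon\beta_w$ on
good $\ell$. Therefore:
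\begin{itemize}
\item if $\beta_w\le1/q$, then $h$ is high by Lemma~\ref{lem:high}, so $y$ is
low;
\item if $\beta_w>1/q$, then $\ell$ is low by Lemma~\ref{lem:low}, so $z$ is
high.
\end{itemize}
One output is thus always pure. If $w$ is high, the second case applies; also
$h$ is low, so $y$ is high as well. If $w$ is low, the first case applies; also
$w$ bids at most $\epsilon/q$ on good $\ell$, so $\ell$ is high by
Lemma~\ref{lem:high} and $z$ is low as well. The assignment therefore solves the
\PC{} instance.
\end{proof}

\paragraph{Further remarks.}
The proof does not depend on any of the following.

(1) The market built for $A=\infty$ also works for every finite cap
$A\ge q^2/c$, by the same argument. So the reduction does not need to know the
cap, provided that it is large.

(2) For large caps the range of $\delta$ cannot be extended to $1$. At
$\delta=1$, setting all multipliers to $1$ and giving each good to a bidder who
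values it most is an approximate equilibrium.

(3) Exact equilibria exist under every finite cap \cite[Theorem~1]{LT}. Our
uncapped market has one too, so the case $A=\infty$ is not vacuous. To see this,
take an exact equilibrium under a finite cap above $18q/c$, and let $u$ be a
bidder at that cap. Prices are at most $18$, so by (b) it wins all of good
$f(u)$, paying at least $1$ for value $c$. Its own good costs at least $cs_u$
and so yields a surplus of at most $1-c$. The good of a small out-neighbor
yields none. Hence $\pay_u\ge\val_u$, and maximal pacing still holds when the
cap is removed.

\end{document}
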